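\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}

\title{The Threshold for Learning Auctions\\ from Constantly Many Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of the optimal revenue can be learned from a number of samples that does not grow with the number of bidders. For a single item and $n$ independent, non-identical regular bidders, the answer is the fraction
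\[
\gamma^*=\min_{b>0}\ \frac{1+b}{b+\int_0^\infty e^{-u}(1+u/b)^b\dd u}\approx 0.663 .
\]
A fraction $\gamma^*-\eps$ can be learned from $\poly(1/\eps)$ samples per bidder, whereas $\gamma^*+\eps$ requires $\Omega_\eps(n)$. Earlier work placed this threshold between $1/2$ and an unspecified constant below $1$.

The learned auction distinguishes only $\poly(1/\eps)$ bidders and treats all others anonymously. Its analysis rests on a concavity property of the optimal revenue from many small bidders.

We also show that the single-sample mechanism of Dhangwatnotai, Roughgarden and Yan guarantees exactly $\sqrt2-1\approx0.414$ of the optimal revenue in matroid environments. The previous bound was $1/4$.
\end{abstract}

\section{Introduction}

A seller faces $n$ bidders with independent values, drawn from unknown and possibly different regular distributions. She observes $m$ samples from each distribution and then chooses a truthful auction. How large must $m$ be for her to earn a given fraction of the revenue of {\sf Myerson Auction} \cite{M81}?

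The known answers are of two kinds. Modest fractions are cheap: one sample gives $1/4$, and $\poly(1/\eps)$ samples give $1/2-\eps$, regardless of $n$ \cite{HR09,DRY15}. Fractions close to $1$ are expensive: Cole and Roughgarden \cite{CR14} proved that they need $\Omega(n)$ samples, and Guo, Huang and Zhang \cite{GHZ19} obtained the tight bound $\widetilde\Theta(n\eps^{-3})$ for the fraction $1-\eps$. Cole and Roughgarden concluded that there is a constant threshold beyond which prior-independent guarantees cannot extend. Their argument does not locate it.

Jin, Lu and Xiao \cite{JLX19} showed that the dependence on $n$ disappears if the goal is only the best second-price auction with an {\sf Anonymous Reserve}. That class, however, cannot guarantee more than $1/2.15<0.47$ of the optimal revenue even when the distributions are known \cite{JLTX20}. This leaves the following question.
\begin{quote}\em
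Over all truthful auctions, what is the best revenue guarantee whose sample complexity is independent of the number of bidders?
\end{quote}

We answer it exactly. Define
\begin{equation}\label{eq:gamma}
K(b)=b+\int_0^\infty e^{-u}(1+u/b)^b\dd u,\qquad \gamma^*=\min_{b>0}\frac{1+b}{K(b)}.
\end{equation}
Numerically $\gamma^*\approx0.663$, attained at $b\approx1.4$; the proofs do not use these decimals. For every fixed $\alpha\in(0,1)$, the number of samples needed to guarantee an $\alpha$-fraction of the optimal revenue is
\[
O(1)\quad\text{if }\alpha<\gamma^*,\qquad\qquad \widetilde\Theta(n)\quad\text{if }\alpha>\gamma^*.
\]
The first bound is Theorem~\ref{thm:upper}. The second combines Theorem~\ref{thm:lower} with the upper bound of \cite{GHZ19}. In particular, $\sqrt n$ or even $n/\log n$ samples guarantee asymptotically no more than a large constant number does.

\begin{table}[t]
\centering
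\begin{tabular}{|c||c|c|}
\hline
samples per bidder & earlier bound & this paper\\ \hline\hline
$1$ & $\ge 1/4$ \cite{HR09,DRY15} & $\ge\sqrt2-1$ (Thm~\ref{thm:single})\\ \hline
$\poly(1/\eps)$ & $\ge 1/2-\eps$ \cite{HR09,DRY15} & $\ge\gamma^*-\eps$ (Thm~\ref{thm:upper})\\ \hline
$o(n)$ & $\le 1-\Omega(1)$ \cite{CR14} & $\le\gamma^*+o(1)$ (Thm~\ref{thm:lower})\\ \hline
$\widetilde O(n\eps^{-3})$ & $\ge 1-\eps$ \cite{GHZ19} & \\ \hline
\end{tabular}
\caption{The fraction of the optimal revenue that can be guaranteed for regular bidders.}
\end{table}

\medskip\noindent{\bf Almost Anonymous Auctions.}
Our algorithm names the bidders who place a high bid in one of a few samples. Each named bidder gets an individual scoring rule, and everyone else shares a common rule. Only $\poly(1/\eps)$ bidders are named, so the best such auction is cheap to learn. The main work is to show that some such auction earns $\gamma^*-\eps$ of the optimum on every regular instance.

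\medskip\noindent{\bf A Single Sample.}
The mechanism of \cite{DRY15} runs VCG and then uses each winner's own sample as a reserve price. We show that its guarantee over matroid environments is exactly $\sqrt2-1$. For comparison, no mechanism can guarantee more than $0.511$ from one sample, even with one bidder \cite{ABB22}.

\subsection{Comparison with Previous Approaches}

The guarantee $1/2-\eps$ comes from learning each bidder's monopoly price and using it as a reserve. The factor $1/2$ is tight for that auction \cite{HR09}. To do better, one must also learn how bidders should be ranked against each other. The known methods for this \cite{MR15,DHP16,GN17,GHZ19} learn a separate rule for every bidder, at a cost linear in $n$. We use their discretize-and-optimize scheme on a much smaller class of auctions.

The unnamed bidders each bid high with small probability. They are described by one concave curve $A$, their pooled revenue curve. An anonymous auction earns a linear functional of $A$. We bound the revenue of a seller who knows every distribution by a second functional $J(A)$. We then write $J(A)$ as the expected minimum of linear functions of $A$, which shows that it is concave. A tangent bound and the cut criterion of Karlin and Novikoff \cite{KN63} show that the worst curve is affine. This gives \eqref{eq:gamma}.

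Our lower bound follows the idea of \cite{CR14}: truncate a heavy-tailed distribution at a hidden random point. The new ingredient is the law of that point, which is chosen to realize the worst affine curve.

\subsection{Other Related Work}

The truncated distributions in the lower bound are the triangular distributions of Alaei et al.\ \cite{AHNPY19}. Continua of small triangular bidders also give the worst cases for anonymous pricing \cite{AHNPY19,JLTX20,JLQTX19}. Jin and Li \cite{JL26} study anonymous pricing in large multi-unit markets, and Tzamos and Wilkens \cite{TW14} study general anonymous mechanisms. These works assume known distributions.

For one buyer, the sample complexity of pricing is studied in \cite{DRY15,HMR18}, and the value of a single sample in \cite{FILS15,ABB22}. The revenue bound that starts our single-sample analysis is in the spirit of Ronen's lookahead auction \cite{R01} and its extension to matroids \cite{CFK14}.

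\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} presents the algorithm and reduces its analysis to a structural lemma, which is proved in Section~\ref{sec:revenue}. Section~\ref{sec:lower} gives the matching lower bound, and Section~\ref{sec:single} treats one sample. Three routine proofs are in the appendix.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $z_+=\max\{z,0\}$. The notation $O(\cdot)$ hides absolute constants.

\subsection{Probability}

Bidder $i$ has a value $v_i\ge0$, and the values are independent. We drop the index when discussing one bidder. Let
\[
q(p)=\Pr[v\ge p],\qquad v(u)=\sup\{p:q(p)\ge u\},\qquad R(u)=u\,v(u)\qquad(0<u\le1).
\]
We generate the value as $v(U)$ for a uniform \emph{quantile} $U$. The distribution is \emph{regular} if $R$ is concave. This allows an atom at the top of the support. The \emph{virtual value} is $\varphi=R'(U)$, and $\varphi\le v$. The best profit at cost $c\ge0$ is
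\[
\Pi(c)=\sup_p\,(p-c)\,q(p).
\]

\begin{fact}\label{fact:tail}
For a regular distribution, $R(u)/(1-u)$ is non-decreasing on $(0,1)$. Moreover,
\[
p\,q(p)\ \ge\ (1-q(p))\cdot P\,q(P)\qquad\text{whenever }0<p\le P.
\]
\end{fact}

\begin{proof}
The first claim follows from concavity and $R(1)\ge0$. The second is trivial if $q(p)=1$ or $q(P)=0$. Otherwise, continuity of $v(\cdot)$ on $(0,1)$ gives $p\,q(p)=R(q(p))$ and $P\,q(P)=R(q(P))$, and the first claim applies.
\end{proof}

\subsection{Auctions and Learners}

An auction is \emph{truthful} if it is dominant-strategy incentive compatible and individually rational. It may be randomized. Let $\OPT$ be the supremum of the expected revenue of truthful auctions. One item is for sale, except in Section~\ref{sec:single}, where the feasible sets of winners form a matroid.

A \emph{sample} is an independent draw of the whole value profile. A \emph{learner} maps $m$ samples to a truthful auction. As in \cite{CR14}, its revenue is averaged over both the samples and a fresh profile.

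\begin{fact}[\cite{M81}; see \cite{E07} for finite supports]\label{fact:myerson}
Suppose that each value is bounded, and either regular or finitely supported. Each bidder has an ironed virtual value $\psi_i$, a non-decreasing function of $v_i$, with
\[
\E(\psi_i-c)_+=\Pi_i(c)\qquad\text{for all }c\ge0.
\]
For a regular bidder, $\psi_i=\varphi_i$. The optimal revenue is $\E\max_{S\text{ feasible}}\sum_{i\in S}\psi_i$. With one item, it is attained by serving a bidder with the highest positive $\psi_i$, breaking ties in any order chosen independently of the bids, and charging the lowest value with which he would still win.
\end{fact}

The next two facts are proved in the appendix. A capping lemma like the second appears in \cite{DHP16}. Capping a value at $H$ replaces $R(u)$ by $\min\{R(u),Hu\}$, so it preserves regularity.

\begin{fact}\label{fact:bounded}
If one of the learners in this paper earns at least $\alpha\cdot\OPT$ on all bounded regular instances, then it does so on all regular instances.
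\end{fact}

We therefore assume bounded values in all positive results.

\begin{fact}\label{fact:cap}
Let $\eps\le1/2$ and $H\ge\OPT/\eps$. Capping all values at $H$ leaves an optimal single-item revenue of at least $(1-3\eps)\OPT$.
\end{fact}

\section{Empirical Algorithm}\label{sec:alg}

Let $\eps$ be a sufficiently small reciprocal of an integer, and set
\[
L=\eps^{-5},\qquad \eta=\eps^{9}.
\]
We have not optimized any exponent.

The algorithm chooses a cap $H$, a step $\Delta$, a cutoff $\theta$, and a set $B$ of \emph{named} bidders. The other bidders form the \emph{pool}. Every value $v$, in a sample or in the auction, is first perturbed to
\[
\hat v=\min\{v,H\}-\Delta\xi,
\]
where the seller draws a fresh uniform $\xi\in[0,1]$. The perturbation removes atoms. If $\hat v\ge\theta$, the bidder's \emph{level} $\tilde v$ is $\hat v$ rounded down to the grid $\{\theta,\theta+\Delta,\theta+2\Delta,\dots\}$. Otherwise $\tilde v=0$ and the bidder is rejected.

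An \emph{almost anonymous auction} has one priority function for each named bidder and one for the whole pool. A priority function is a non-decreasing map from the grid to the non-negative integers. The highest positive priority wins, and ties are broken by a uniformly random order. Let $\cC$ be this class.

The winner pays his threshold bid, so the auction is truthful. His payment is at least the lowest level at which he would still win. We call that level the \emph{grid revenue}, and set it to $0$ if nobody wins. It lies in $[0,H]$.

\begin{algorithm}[h]
\caption{Empirical Algorithm}\label{alg}
\begin{algorithmic}[1]
\State Let $M$ be the highest value in the first sample. Set $\Delta=\eps^2M$ and $H=M/\eps^2$.
\State Let $\theta$ be the $L$-th highest perturbed value in the second sample. If fewer than $L$ of these values are positive, set $\theta=0$.
\State Let $B$ be the set of bidders with $\hat v\ge\theta$ in at least one of the next $\eps^{-10}$ samples.
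\State If $M=0$ or $|B|>2\eps^{-16}$, return the auction that never sells.
\State Return an auction in $\cC$ with the highest average grid revenue on the next $\eps^{-29}$ samples.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
For every $n$ and every instance with $n$ independent regular bidders, Algorithm~\ref{alg} uses $O(\eps^{-29})$ samples and earns expected revenue at least $(\gamma^*-O(\eps))\cdot\OPT$.
\end{theorem}

\noindent{\bf Analysis via Uniform Convergence.}
Assume $\OPT>0$. Given $M$ and $\theta$, let $t_i=\Pr[\hat v_i\ge\theta]$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:good}
With probability $1-O(\eps)$, all of the following hold.
\begin{enumerate}
\item $\Delta\le\eps\,\OPT$ and $\OPT/\eps\le H\le\OPT/\eps^3$.
\item $\sum_it_i\le2L$. If $\theta>0$, then also $\sum_it_i\ge L/2$.
\item $|B|\le2\eps^{-16}$, and $t_i\le\eta$ for every $i\notin B$.
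\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:erm}
In the case of Lemma~\ref{lem:good}, with probability $1-\eps$ the returned auction has expected grid revenue within $2\eps\,\OPT$ of the best in $\cC$.
\end{lemma}

\begin{proof}
There are at most $\eps^{-4}+1$ levels, so an auction is specified by $D=O(\eps^{-20})$ priorities. Only their order and positivity matter, so there are at most $(D+1)^D$ distinct auctions. The last $\eps^{-29}$ samples are independent of $\cC$. By Hoeffding's inequality and a union bound, with probability $1-\eps$ every empirical average is within
\[
H\cdot O\Big(\sqrt{\eps^{29}\cdot\eps^{-20}\ln(1/\eps)}\Big)\le\eps\,\OPT
\]
of its expectation.
\end{proof}

Revenue is never negative. Theorem~\ref{thm:upper} therefore follows from these two lemmas and the next one, which is proved in Section~\ref{sec:revenue}.

\begin{lemma}\label{lem:structure}
In the case of Lemma~\ref{lem:good}, some auction in $\cC$ has expected grid revenue at least $(\gamma^*-O(\eps))\cdot\OPT$.
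\end{lemma}

\section{Revenue of Almost Anonymous Auctions}\label{sec:revenue}

We first prove an inequality for concave curves. We then apply it to a pool of small bidders, and finally add the named bidders.

\subsection{The Worst Revenue Curve}

For a non-decreasing function $A:(0,\infty)\to(0,\infty)$, define
\[
\Phi_A(a)=\int_0^\infty\Big(\ln\frac a{A(u)}\Big)_+\dd u,\qquad J(A)=\int_0^\infty e^{-\Phi_A(a)}\dd a .
\]
Consider the affine curve $A_b(u)=b+u$. Here $\Phi_{A_b}$ vanishes on $(0,b]$, and
\begin{equation}\label{eq:affine}
\Phi_{A_b}(b+x)=x-b\ln(1+x/b)\qquad(x\ge0).
\end{equation}
Hence $J(A_b)=K(b)$.

\begin{fact}\label{fact:min}
Let $\{(u_j,z_j)\}$ be a Poisson process of unit intensity on $(0,\infty)^2$. Then
\[
J(A)=\E\inf_j\,A(u_j)\,e^{z_j}.
\]
In particular, $J$ is concave.
\end{fact}

\begin{proof}
The region $\{(u,z):A(u)e^z<a\}$ has area $\Phi_A(a)$. So the infimum is at least $a$ with probability $e^{-\Phi_A(a)}$. Integrate over $a$. An infimum of linear functions of $A$ is concave, and so is its expectation.
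\end{proof}

It follows that $K$ is concave. Direct integration gives $K(1)=3$ and $K(2)=9/2$. Thus $K(b)-\frac32(1+b)$ vanishes at $1$ and $2$, and is non-positive outside $[1,2]$. Consequently the minimum in \eqref{eq:gamma} is attained at some $b^*\in[1,2]$.

\begin{lemma}\label{lem:curve}
Every concave non-decreasing $A:(0,\infty)\to(0,\infty)$ satisfies
\[
\int_0^\infty A(u)e^{-u}\dd u\ \ge\ \gamma^*J(A).
\]
\end{lemma}

\begin{proof}
Write $b=b^*$.

\smallskip\noindent{\bf A linear upper bound.}
In Fact~\ref{fact:min}, select the point that minimizes $A_b(u_j)e^{z_j}$. This point has density $\exp(-\Phi_{A_b}((b+u)e^z))$ at $(u,z)$. Evaluating $A(u)e^z$ there gives
\begin{equation}\label{eq:tangent}
J(A)\le\int_0^\infty A(u)w(u)\dd u,
\end{equation}
with equality for $A=A_b$, where
\[
w(u)=\int_0^\infty e^z\exp\big(-\Phi_{A_b}((b+u)e^z)\big)\dd z=\frac1{b+u}\int_u^\infty e^{-x}(1+x/b)^b\dd x.
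\]
The last step substitutes $b+x=(b+u)e^z$ and uses \eqref{eq:affine}.

\smallskip\noindent{\bf Two moments.}
Consider the affine functions $s\mapsto\int_0^\infty(s+u)w(u)\dd u$ and $s\mapsto(1+s)/\gamma^*$. By \eqref{eq:tangent} and \eqref{eq:gamma}, both lie above $K(s)$ and touch it at $s=b$. Since $K$ is differentiable, they coincide. Therefore
\[
g(u)=w(u)-e^{-u}/\gamma^*
\]
satisfies $\int_0^\infty g(u)\dd u=\int_0^\infty u\,g(u)\dd u=0$.

\smallskip\noindent{\bf Two crossings.}
We have
\[
(b+u)e^ug(u)=\int_0^\infty e^{-x}\Big(1+\frac{u+x}b\Big)^b\dd x-\frac{b+u}{\gamma^*}.
\]
The right side is convex in $u$, because $b\ge1$. So the set where $g<0$ is an interval.

If $g\equiv0$, then \eqref{eq:tangent} is the claim. Otherwise the interval is non-empty, since $\int g=0$. Let its endpoints be $u_1<u_2$. If $u_2=\infty$, then $(u-u_1)g(u)$ has one sign and zero integral, which forces $g\equiv0$. If $u_1=0$ and $u_2<\infty$, the same holds for $(u-u_2)g(u)$. Hence $0<u_1<u_2<\infty$.

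Let $\ell$ be the affine function that agrees with $A$ at $u_1$ and $u_2$. By concavity, $A\ge\ell$ between these points and $A\le\ell$ elsewhere. Thus $(A-\ell)g\le0$ everywhere, and
\[
\int_0^\infty A\,g\dd u=\int_0^\infty(A-\ell)\,g\dd u\le0.
\]
Together with \eqref{eq:tangent}, this proves the lemma.
\end{proof}

\subsection{A Pool of Small Bidders}

In the next lemma, $y$ is an outside option for the seller. In the application, $\Psi(t)$ is the expected number of pool bidders whose anonymous score exceeds $t$.

\begin{lemma}\label{lem:pool}
Let $y>0$. Let $\mathcal P$ be a finite set of independent bounded regular bidders with $q_i(y)\le\eta$, and put $Q(p)=\sum_{i\in\mathcal P}q_i(p)$. Let $\Psi:[y,\infty)\to[0,\infty)$ be non-increasing with bounded support, and suppose that
\begin{equation}\label{eq:hyp}
(p-c)\,Q(p)\le\int_c^\infty\Psi(t)\dd t\qquad\text{for all }p\ge c\ge y.
\end{equation}
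Then
\[
y+\int_y^\infty\big(1-e^{-\Psi(t)}\big)\dd t\ \ge\ \gamma^*(1-\eta)^2\cdot\E\max\Big\{y,\ \max_{i\in\mathcal P}\varphi_i\Big\}.
\]
\end{lemma}

\begin{proof}
Define
\[
A(u)=yu+\int_y^\infty\min\{\Psi(t),u\}\dd t=\min_{c\ge y}\Big(cu+\int_c^\infty\Psi(t)\dd t\Big).
\]
This function is concave, Lipschitz and strictly increasing, with $A(0)=0$ and $A(u)\ge yu$. Since $\int_0^\infty\min\{x,u\}e^{-u}\dd u=1-e^{-x}$, the left side of the lemma equals $\int_0^\infty A(u)e^{-u}\dd u$. By Lemma~\ref{lem:curve}, it suffices to show
\begin{equation}\label{eq:goal}
\E\max\Big\{y,\ \max_{i\in\mathcal P}\varphi_i\Big\}\le(1-\eta)^{-2}J(A).
\end{equation}

\smallskip\noindent{\bf A comparison market.}
Let $\pi(u)=A(u)/u$, which is non-increasing and at least $y$. Take a Poisson process on $(0,\infty)$ with intensity $\mathrm dA(u)/\pi(u)$, and give the point $u$ the mark $\pi(u)$. The total intensity is infinite, and the intensity of $(0,u]$ is
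\[
\int_0^u\frac{xA'(x)}{A(x)}\dd x=\int_0^u\ln\frac{A(u)}{A(x)}\dd x=\Phi_A(A(u)).
\]
The leftmost point has the largest mark. The expectation of that mark is
\[
\int_0^\infty\pi(u)\,e^{-\Phi_A(A(u))}\,\frac{\mathrm dA(u)}{\pi(u)}=J(A).
\]
Let $N(t)$ be the expected number of marks above $t$, which is finite for $t>y$. We have shown that
\begin{equation}\label{eq:J}
J(A)=y+\int_y^\infty\big(1-e^{-N(t)}\big)\dd t.
\end{equation}

\smallskip\noindent{\bf Comparing tails.}
Fix $c\ge y$. For $p\ge y$, condition \eqref{eq:hyp} and the second formula for $A$ give $pQ(p)\le A(Q(p))$. So $\pi\ge p$ on $(0,Q(p)]$, and
\[
\int_0^\infty\ind[\pi(u)\ge p]\dd A(u)\ge A(Q(p))\ge pQ(p).
\]
Using $(1-c/\pi)_+=c\int_c^\infty\ind[\pi\ge p]\,p^{-2}\dd p$, we obtain
\[
\int_c^\infty N(t)\dd t=\int_0^\infty\Big(1-\frac c{\pi(u)}\Big)_+\dd A(u)\ \ge\ c\int_c^\infty\frac{Q(p)}p\dd p .
\]
For each bidder and each $P\ge c$, Fact~\ref{fact:tail} gives
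\[
c\int_c^\infty\frac{q_i(p)}p\dd p\ \ge\ (1-\eta)\,Pq_i(P)\cdot c\int_c^P\frac{\mathrm dp}{p^2}=(1-\eta)(P-c)\,q_i(P).
\]
Take the supremum over $P$ separately for each bidder, and put $S(t)=(1-\eta)\sum_{i\in\mathcal P}\Pr[\varphi_i>t]$. By Fact~\ref{fact:myerson},
\begin{equation}\label{eq:tails}
\int_c^\infty S(t)\dd t=(1-\eta)\sum_{i\in\mathcal P}\Pi_i(c)\le\int_c^\infty N(t)\dd t\qquad\text{for all }c\ge y.
\end{equation}

\smallskip\noindent{\bf Comparing maxima.}
For $t>y$ we have $\Pr[\varphi_i>t]\le q_i(y)\le\eta$. Use $1-x\ge e^{-x/(1-\eta)}$ for $0\le x\le\eta$, and then the concavity of $1-e^{-x}$ twice:
\begin{align*}
\Pr\Big[\max_{i\in\mathcal P}\varphi_i>t\Big]
&\le1-e^{-S(t)/(1-\eta)^2}\le(1-\eta)^{-2}\big(1-e^{-S(t)}\big)\\
&\le(1-\eta)^{-2}\Big(1-e^{-N(t)}+e^{-N(t)}\big(S(t)-N(t)\big)\Big).
\end{align*}
The function $e^{-N(t)}$ is non-decreasing on $(y,\infty)$. Almost everywhere, it is a non-negative mixture of the functions $\ind[t\ge c]$ with $c\ge y$. So \eqref{eq:tails} gives
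\[
\int_y^\infty e^{-N(t)}S(t)\dd t\le\int_y^\infty e^{-N(t)}N(t)\dd t<\infty.
\]
Integrating the previous display over $t>y$ and applying \eqref{eq:J} proves \eqref{eq:goal}.
\end{proof}

\subsection{General Markets}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Fix $M,\theta,B$ as in Lemma~\ref{lem:good}, and let $\mathcal P$ be the pool. In this proof, $v_i,q_i,\Pi_i,\varphi_i$ refer to the values \emph{capped at $H$}, while $\OPT$ keeps its original meaning.

\smallskip\noindent{\bf Step 1: Making the pool symmetric.}
Let $\lambda_x$ be the expected number of pool bidders at grid level $x$. Then $\sum_x\lambda_x\le2L$. For a large integer $n'$, form a \emph{symmetric market} as follows. Each named bidder has value $\tilde v_i$. The pool is replaced by $n'$ i.i.d.\ bidders, each taking the value $x$ with probability $\lambda_x/n'$ and being rejected, with value $0$, otherwise.

A Bernoulli variable and a Poisson variable with the same mean $t$ are within total variation distance $t^2$. Apply this to each pool bidder, and then draw the levels. The vector counting the pool bidders at each level is within distance $\sum_{i\in\mathcal P}t_i^2\le2L\eta$ of a vector of independent Poisson variables with means $\lambda_x$. In the symmetric market, the corresponding distance is at most $4L^2/n'$.

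Averaged over tie-breaking, the grid revenue of an auction in $\cC$ depends on the pool only through these counts. Its expectations in the two markets therefore differ by at most
\begin{equation}\label{eq:s1}
H\,(2L\eta+4L^2/n')\le3\eps\,\OPT
\end{equation}
when $n'$ is large enough.

Let $Z$ be the maximum of $0$ and all ironed virtual values in the symmetric market. The $n'$ pool bidders share one ironed virtual value function. By Fact~\ref{fact:myerson}, some auction in $\cC$ has expected grid revenue $\E Z$ in that market. It remains to bound $\E Z$ from below.

\smallskip\noindent{\bf Step 2: Treating the cutoff as an outside option.}
We claim that
\begin{equation}\label{eq:s2}
\E Z\ge\E\max\{Z,\theta\}-2\eps\,\OPT.
\end{equation}
This is clear if $\theta\le\Delta$, so assume $\theta>\Delta$. Consider a bidder of the symmetric market who reaches $\theta$ with probability $t$. Posting the price $\theta$ shows that his ironed virtual value satisfies $\E(\psi-(\theta-\Delta))_+\ge\Delta t$. Since $\psi\le H$, we get
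\[
\Pr[\psi>\theta-\Delta]\ge\Delta t/H=\eps^4t.
\]
The probabilities $t$ sum to at least $L/2$, so $\Pr[Z\le\theta-\Delta]\le e^{-1/(2\eps)}$. Hence
\[
\E(\theta-Z)_+\le\Delta+He^{-1/(2\eps)}\le2\eps\,\OPT.
\]

\smallskip\noindent{\bf Step 3: Undoing the rounding.}
Put $\theta'=\theta+2\Delta$. By construction,
\begin{equation}\label{eq:round}
v_i\ge\theta'\quad\Longrightarrow\quad\hat v_i\ge\theta\ \text{ and }\ \tilde v_i\ge v_i-2\Delta.
\end{equation}
Let $\psi_i$ be the ironed virtual value of a named bidder in the symmetric market. Lowering each posted price by $2\Delta$ and using \eqref{eq:round} gives
\[
\E(\psi_i+2\Delta-c)_+\ge\Pi_i(c)=\E(\varphi_i-c)_+\qquad\text{for all }c\ge\theta'.
\]
Recall that $\E\max\{X,c\}=c+\E(X-c)_+$. By independence, we may replace $\psi_i+2\Delta$ by $\varphi_i$, one named bidder at a time, without increasing an expected maximum that includes $\theta'$. Let $Y=\max\{\theta',\max_{i\in B}\varphi_i\}$, and let $\psi^*$ be the largest ironed virtual value among the $n'$ pool bidders. Then
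\begin{equation}\label{eq:s3}
\E\max\{Z,\theta\}+2\Delta\ \ge\ \E\max\{Y,\ \psi^*+2\Delta\}.
\end{equation}

Let $\psi$ be the ironed virtual value of one of the $n'$ pool bidders, and define $\Psi(t)=n'\Pr[\psi+2\Delta>t]$. For $p\ge c\ge\theta'$, posting the price $p-2\Delta$ and using \eqref{eq:round} gives
\[
\int_c^\infty\Psi(t)\dd t=n'\,\E\big(\psi-(c-2\Delta)\big)_+\ \ge\ (p-c)\sum_{i\in\mathcal P}q_i(p).
\]
Also $q_i(\theta')\le t_i\le\eta$ for $i\in\mathcal P$. So Lemma~\ref{lem:pool} applies for every $y\ge\theta'$. Since $(1-\Psi/n')^{n'}\le e^{-\Psi}$,
\[
\E\max\{y,\psi^*+2\Delta\}\ \ge\ y+\int_y^\infty\big(1-e^{-\Psi(t)}\big)\dd t\ \ge\ \gamma^*(1-\eta)^2\,\E\max\Big\{y,\max_{i\in\mathcal P}\varphi_i\Big\}.
\]
Average over $y=Y$, which is independent of the pool. Facts~\ref{fact:myerson} and~\ref{fact:cap} show that the right side of \eqref{eq:s3} is at least $\gamma^*(1-\eta)^2(1-3\eps)\OPT$. Combining this with \eqref{eq:s1}, \eqref{eq:s2} and $\Delta\le\eps\,\OPT$ proves the lemma.
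\end{proof}

\section{Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there are $\kappa>0$ and $n_0$ with the following property. If $n\ge n_0$ and $m\le\kappa n$, then every learner with $m$ samples earns at most $(\gamma^*+\eps)\cdot\OPT$ on some instance with $n$ independent regular bidders. This holds even for auctions that are only truthful in expectation.
\end{theorem}

\begin{proof}
Let $b=b^*$, let $\Lambda$ be a large constant, and put
\[
a=\frac{b+\Lambda}n,\qquad \tau=1+\frac b\Lambda.
\]
We draw a random instance. Each bidder receives an independent uniform label $u_i\in[-b,\Lambda]$. His \emph{cap} is $V_i=1+b/u_i$ if $u_i>0$, and $V_i=\infty$ otherwise. Thus $V_i\ge\tau$, and
\begin{equation}\label{eq:prior}
\Pr[V_i\ge p]=\frac1{b+\Lambda}\cdot\frac{bp}{p-1}\qquad(p\ge\tau).
\end{equation}
His value is $\min\{V_i,X_i\}$, where $\Pr[X_i\ge p]=a/(a+p)$. Its revenue curve is $\min\{V_iu,\,a(1-u)\}$, so it is regular.

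\smallskip\noindent{\bf The learner's revenue.}
Call a bidder \emph{exposed} if one of his sampled values is at least $\tau$. This happens with probability at most $ma$. Condition on all samples. The fresh values remain independent. Let $\bar q_i(p)$ be their conditional tail probabilities.

All possible distributions agree below $\tau$. So the cap of an unexposed bidder still has the law \eqref{eq:prior}. For such a bidder,
\[
(p-1)\,\bar q_i(p)\le
\begin{cases}
(p-1)\cdot\dfrac{bp}{(b+\Lambda)(p-1)}\cdot\dfrac ap=\dfrac bn&\text{if }p\ge\tau,\\[3mm]
(p-1)\cdot\dfrac ap\le\dfrac{\tau-1}\tau\cdot a=\dfrac bn&\text{if }1<p<\tau.
\end{cases}
\]
For an exposed bidder, $(p-1)\bar q_i(p)\le a$ for every $p$.

Fix the other bids. Truthfulness in expectation makes bidder $i$'s allocation rule that of a lottery over posted prices, and his expected payment is at most that of this lottery \cite{M81}. Hence his expected payment minus his winning probability is at most $\sup_p(p-1)\bar q_i(p)$. The winning probabilities sum to at most $1$. Summing over bidders and averaging over the samples, the learner earns at most
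\begin{equation}\label{eq:learner}
1+b+n\cdot ma\cdot a=1+b+\frac mn(b+\Lambda)^2.
\end{equation}

\smallskip\noindent{\bf The optimal revenue.}
A seller who knows the instance can visit the bidders in increasing order of their labels and offer bidder $i$ the price $V_i$. When $V_i=\infty$, she uses a finite price tending to infinity. In the limit, such a bidder pays $a$ in expectation and takes the item with probability $0$.

Every visited bidder pays at least $a/(1+a)$ in expectation. Consider a bidder with label $u$. Any fixed other bidder both precedes him and accepts with probability at most
\[
\frac1{b+\Lambda}\int_0^{u_+}\frac a{1+b/x}\dd x=\frac{\nu(u)}n,\qquad\text{where }\nu(u)=u_+-b\ln\Big(1+\frac{u_+}b\Big).
\]
Therefore
\[
\E\,\OPT\ \ge\ \frac1{1+a}\int_{-b}^\Lambda\Big(1-\frac{\nu(u)}n\Big)^{n-1}\dd u
\ \xrightarrow[n\to\infty]{}\ b+\int_0^\Lambda e^{-u}(1+u/b)^b\dd u.
\]
As $\Lambda\to\infty$, the limit tends to $K(b)=(1+b)/\gamma^*$.

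Choose $\Lambda$ large, then $n_0$ large and $\kappa$ small. The bound \eqref{eq:learner} is then below $(\gamma^*+\eps)\,\E\,\OPT$. So some instance in the support has the required property.
\end{proof}

\section{A Single Sample}\label{sec:single}

In this section the feasible sets form a matroid, without loss of generality with no loops. The mechanism of \cite{DRY15} first computes a maximum-value basis $W$, with fixed tie-breaking. Let $T_i$ be bidder $i$'s threshold for belonging to $W$, which depends only on the other bids. Each $i\in W$ is offered the price $\max\{T_i,s_i\}$, where $s_i$ is his sample, and buys if his value is at least that price. This mechanism is truthful.

\begin{theorem}\label{thm:single}
In every matroid environment with independent regular bidders, this mechanism earns at least $(\sqrt2-1)\cdot\OPT$. The constant cannot be improved, even for uniform matroids.
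\end{theorem}

\begin{lemma}\label{lem:bench}
$\OPT\le\sum_i\E\big[T_i\cdot\ind[i\in W]+\Pi_i(T_i)\big]$.
\end{lemma}

\begin{proof}
Let $S$ be a basis. By the bijective exchange property \cite{B69}, there is a bijection $f:S\setminus W\to W\setminus S$ such that each $W-f(j)+j$ is a basis. Bidder $f(j)$ would lose with any bid below $v_j$, so $T_{f(j)}\ge v_j$. It follows that
\[
\sum_{j\in S}\min\{v_j,T_j\}\le\sum_{i\in W}T_i.
\]
Since $(\varphi_j)_+\le\min\{v_j,T_j\}+(\varphi_j-T_j)_+$, every feasible set has virtual value at most
\[
\sum_{i\in W}T_i+\sum_j(\varphi_j-T_j)_+.
\]
Take expectations, using Fact~\ref{fact:myerson} and the independence of $T_j$ and $\varphi_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Put $\alpha=\sqrt2-1$. Fix a bidder and the values of the others. Let $T$ be his threshold, $q$ his probability of belonging to $W$, and $\Pi=\Pi(T)$. By Lemma~\ref{lem:bench}, it suffices to show that his expected payment is at least $\alpha(Tq+\Pi)$. If $q=0$, then $\Pi=0$ and there is nothing to prove.

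Up to a null set, he belongs to $W$ exactly when his quantile is at most $q$. If his sample has quantile $u<q$, the price is $v(u)$ and he pays at least $R(u)$ in expectation. If $u>q$, the price is $T$ and he pays $Tq$.

The function $R(u)-Tu$ is concave and non-negative on $[0,q]$, with maximum $\Pi$. Its integral there is at least $q\Pi/2$. So his expected payment is at least
\begin{equation}\label{eq:pay}
\int_0^qR(u)\dd u+(1-q)Tq\ \ge\ \frac q2\,\Pi+\Big(1-\frac q2\Big)Tq.
\end{equation}
Next, $Tq\ge(1-q)\Pi$. This is trivial for $q=1$. For $q<1$, we have $Tq=R(q)$, and Fact~\ref{fact:tail} gives $R(q)\ge(1-q)R(u)$ for all $u\le q$. Since $1-q/2-\alpha>0$, the right side of \eqref{eq:pay} exceeds $\alpha(Tq+\Pi)$ by at least
\[
\Big[\frac q2-\alpha+\Big(1-\frac q2-\alpha\Big)(1-q)\Big]\Pi=\frac12\big(q-(2-\sqrt2)\big)^2\,\Pi\ \ge\ 0.
\]

\smallskip\noindent{\bf Tightness.}
Take $n$ bidders with $q(p)=a/(a+p)$, where $a=\sqrt2$, so that $R(u)=a(1-u)$. Each has value at least $1$ with probability $a\alpha$. Offer $k=\lfloor na\alpha\rfloor$ units, and add $k+1$ bidders whose value is always $1$.

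A seller can offer the first group a price tending to infinity and sell the remaining units at price $1$. Hence $\OPT\ge na+k=(1-o(1))\,na(1+\alpha)$.

In the single-sample mechanism, the expected number of winners from the second group is $O(\sqrt n)$. The threshold of a bidder in the first group tends to $1$ in probability. At threshold $T$, he pays $a(1+z^2)/2$ in expectation, where $z=T/(a+T)$. As $T\to1$ we have $z\to\alpha$. The ratio to $\OPT$ is therefore at most
\[
\frac{1+\alpha^2}{2(1+\alpha)}+o(1)=\sqrt2-1+o(1).\qedhere
\]
\end{proof}

\section{Conclusion and Further Discussion}

For single-item auctions with regular bidders, the sample complexity jumps from constant to linear in $n$ at the fraction $\gamma^*$. Below this threshold, it suffices to learn the identities of a few frequent high bidders and the aggregate behavior of everyone else. Above it, the seller must learn about many bidders who each rarely bid high.

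Three questions remain. Our theorems do not determine the sample complexity at $\alpha=\gamma^*$ itself. The exponent in Theorem~\ref{thm:upper} is large, and exhaustive search over $\cC$ takes time exponential in $\poly(1/\eps)$, so a practical learner with the same guarantee would be valuable. Finally, Theorem~\ref{thm:single} is tight for one mechanism only. The best guarantee of an arbitrary one-sample learner lies between $\sqrt2-1$ and $0.511$, and we do not know whether it reaches $1/2$.

\appendix
\section{Missing Proofs in Sections~\ref{sec:prelim} and~\ref{sec:alg}}

\subsection{Proof of Fact~\ref{fact:bounded}}

Cap all values at $H$ and let $H\to\infty$. In our auctions, bidder $i$ faces a posted price determined by the samples, the other bids and the seller's coins. The joint law of these variables converges in total variation to its uncapped version.

At any fixed price, the capped bidder pays no more in expectation than the uncapped one. Both amounts are at most $\sup_uR_i(u)$, which is finite because $R_i$ is concave and non-negative. Hence the learner's uncapped revenue is at least the limit superior of its capped revenues.

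On the other hand, we may restrict attention to auctions with non-negative payments. Fatou's lemma, applied to any such auction, shows that the limit inferior of the capped optimal revenues is at least $\OPT$. \qed

\subsection{Proof of Fact~\ref{fact:cap}}

Let $\rho=\Pr[\max_iv_i\ge H]$ and $h=\sum_iq_i(H)$. Posting the price $H$ shows that $\rho\le\eps$. Also $h\le-\ln(1-\rho)\le\rho/(1-\eps)$.

On the event $v_i\ge H$, the quantile $U_i$ is at most $1/2$. Concavity then gives $\varphi_i\ge-R_i(U_i)/(1-U_i)\ge-2\,\OPT$. Moreover, $\E[\varphi_i\ind[v_i\ge H]]=Hq_i(H)$. With $X=\max_i(\varphi_i)_+\ind[v_i<H]$, it follows that
\[
\OPT\le(H+2\,\OPT)\,h+\E X\le(1+2\eps)(Hh+\E X).
\]
Capping changes $\varphi_i$ to $H$ when $v_i\ge H$ and leaves it unchanged otherwise. Conditioning on all values being below $H$ keeps the variables $(\varphi_i)_+\ind[v_i<H]$ independent and makes each stochastically larger. So the capped optimum is at least
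\[
H\rho+(1-\rho)\E X\ge(1-\eps)(Hh+\E X)\ge(1-3\eps)\OPT. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:good}}

\noindent{\bf Item 1.}
It suffices to show that $\eps\,\OPT\le M\le\OPT/\eps$ with probability $1-O(\eps)$. Posting the price $\OPT/\eps$ gives $\Pr[M>\OPT/\eps]\le\eps$.

For the other side, we use the theorem of \cite{AHNPY19} that, for independent regular bidders, some anonymous posted price $P$ earns at least $\OPT/e$. In particular $P\sum_iq_i(P)\ge\OPT/e$ and $P\ge\OPT/e$. Put $x=\eps\,\OPT\le P$. Fact~\ref{fact:tail} gives $1-q_i(x)\le1/(1+Pq_i(P)/x)$, and so
\[
\Pr[M<x]=\prod_i\big(1-q_i(x)\big)\le\frac x{P\sum_iq_i(P)}\le e\,\eps.
\]

\noindent{\bf Item 2.}
Fix $M>0$. The function $G(x)=\sum_i\Pr[\hat v_i\ge x]$ is continuous and non-increasing, and $\sum_it_i=G(\theta)$. In the second sample, the number of perturbed values at least $x$ has mean $G(x)$ and variance at most $G(x)$.

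If $G(0)\le2L$, the upper bound is immediate. Otherwise choose $x>0$ with $G(x)=2L$. By Chebyshev's inequality, with probability at least $1-2/L$ there are at least $L$ such values. Then $\theta\ge x$, and $G(\theta)\le2L$.

For the lower bound, choose $x\ge0$ with $G(x)=L/2$, or $x=0$ if $G(0)<L/2$. With probability at least $1-2/L$ there are fewer than $L$ such values. Then $\theta\le x$, so either $\theta=0$ or $G(\theta)\ge L/2$.

\smallskip\noindent{\bf Item 3.}
Assume Item~2. At most $2L/\eta=2\eps^{-14}$ bidders have $t_i>\eta$. Each of them is missed with probability at most $(1-\eta)^{\eps^{-10}}\le e^{-1/\eps}$. For small $\eps$, all of them are named with probability at least $1-\eps$. Finally, $\E|B|\le2L\eps^{-10}=2\eps^{-15}$, and Markov's inequality gives $\Pr[|B|>2\eps^{-16}]\le\eps$. \qed

\end{document}
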